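\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\si{\sigma}
\def\Si{\Sigma}
\def\ve{\varepsilon}
\def\ext{\boldsymbol{e}}
\def\cT{\mathcal T}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\def\Av{\operatorname{Av}}
\def\dep{\operatorname{dep}}
\def\SP{\textup{\textsf{\#P}}}
\def\FPT{\textup{\textsf{FPT}}}
\def\WO{\textup{\textsf{W[1]}}}
\def\br{\textup{\textsc{\#Bruhat}}}
\def\nin{\noindent}

\title{Counting linear extensions of pattern avoiding posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dittmer and Pak proved that counting linear extensions of the two-dimensional poset of a permutation $\si$ is \SP-complete. Assuming $\FPT\ne\WO$, we find all patterns $\pi$ such that the problem is polynomial when $\si$ avoids~$\pi$. There are $6k-8$ of them of each length $k\ge4$. Unconditionally, the problem stays \SP-complete for all but $O(k)$ patterns of length~$k$, and even when the poset is the union of a chain and an antichain. For four patterns of length four, it is quasi-polynomial but, under the same assumption, not polynomial.
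\end{abstract}

\maketitle

\section{Introduction}

A permutation $\si\in S_n$ defines a poset $P_\si$ on the points $(i,\si(i))$, ordered coordinatewise. These are exactly the posets of dimension at most two. The number $\ext(\si)$ of \emph{linear extensions} of $P_\si$ is also the number of permutations below $\si$ in the weak Bruhat order~\cite{BjW}.

In 2018, Dittmer and Pak gave a computer assisted proof that computing $\ext(\si)$ is \SP-complete~\cite{DP}. The standard way to restrict a permutation is to forbid a pattern. We ask which of these restrictions make the problem easy.

\medskip

\nin\hskip1.2cm {\large $\br(\pi)$} (\emph{Linear extensions with a forbidden pattern $\pi$})

\nin\hskip1.2cm \textbf{Input:} A permutation $\si\in S_n$ which avoids $\pi$.

\nin\hskip1.2cm \textbf{Output:} The number $\ext(\si)$.

\medskip

\nin
Write $\Av(\pi,\pi',\ldots)$ for the class of permutations avoiding all the listed patterns. Our first result shows that hardness survives in three very small classes. In the first of them, every poset is the union of a chain and an antichain.

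\begin{thm}\label{t:hard}
Computing $\ext(\si)$ is \SP-complete on each of the classes
$$\Av(2143,\,3412,\,3142),\qquad \Av(3412,\,23451,\,51234,\,52341),\qquad \Av(2143,\,14325,\,15432).$$
\end{thm}

\begin{cor}\label{c:most}
$\br(\pi)$ is \SP-complete whenever $\pi$ contains one of
$$2143,\ \ 2413,\ \ 3142,\ \ 3412,\ \ 14325,\ \ 15432,\ \ 43215,\ \ 23451,\ \ 51234,\ \ 52341.$$
This covers all but $O(k)$ of the $k!$ patterns of length~$k$.
\end{cor}

Dittmer and Pak also proved \SP-completeness for posets of height two. Our second result shows that their two restrictions, imposed together, make the problem easy.

\begin{thm}\label{t:height}
Linear extensions of an $n$-element poset of dimension two and height $h$ can be counted in time $n^{O(h)}$.
\end{thm}

This is the case of an increasing pattern. Our main result treats every pattern. Let
$$\cB\,=\,\{1432,\ 2143,\ 2341,\ 2413,\ 3142,\ 3214,\ 3412,\ 4123\}.$$

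\begin{thm}\label{t:main}
Let $\pi\in S_k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\pi$ avoids all patterns in $\cB$, then $\br(\pi)$ can be solved in time $n^{O(k)}$.
\item Otherwise, a polynomial time algorithm for $\br(\pi)$ would detect $K$-cliques in graphs with $D$ vertices in time $(2^KD)^{O(1)}$.
\end{enumerate}
Thus, unless $\FPT=\WO$, the problem $\br(\pi)$ is polynomial if and only if $\pi\in\Av(\cB)$.
\end{thm}

For $k\ge 4$ there are exactly $6k-8$ patterns in case~(a), listed in Lemma~\ref{l:shape}. One might expect all the others to be \SP-complete. The next theorem rules this out, unless all of \SP{} can be computed in quasi-polynomial time.

\begin{thm}\label{t:quasi}
Let $\pi\in\{1432,\,2341,\,3214,\,4123\}$. Then $\br(\pi)$ can be solved in time $n^{O(\log n)}$. If it can be solved in time $n^{O((\log n)^{1-\ve})}$ for some $0<\ve\le1$, then $3$-colorability of graphs with $\nu$ vertices can be decided in time $2^{O(\nu^{1-\ve/2})}$.
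\end{thm}

So of the $24$ patterns of length four, sixteen are polynomial, four are \SP-complete, and four lie in between.

The lower bounds are proved in two stages. We first show that a weighted sum, the value of a \emph{token system}, is hard to compute (Lemma~\ref{l:token}). We then compute this sum modulo primes using permutations from five classes (Main Lemma~\ref{l:main}). No computer calculation is needed. For the upper bounds we define the \emph{depth} of a permutation. We compute $\ext(\si)$ in time $n^{O(r)}$ when the depth is at most $r$, and show that large depth forces certain patterns.

\subsection*{Historical review}
Brightwell and Winkler proved \SP-completeness for general posets~\cite{BW}. Like them, and like~\cite{DP}, we use the Chinese Remainder Theorem. Another proof for height two is given in~\cite{ASS}. Bounded width and series-parallel posets are classical polynomial cases, see the survey~\cite{CP}. They cover the decreasing patterns and the four non-monotone patterns of length three. Exact algorithms are given in~\cite{Koz} for dimension two, and in~\cite{Tan} for all posets.

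The closest recent hardness result is due to Loots~\cite{Loo}. Combined with the theorem of Liu and Meng on permanents of monotone matrices~\cite{LM}, his reductions give \SP-completeness for interval orders and for semiorders. Neither class is contained in dimension two. Token systems are related to the sums of rising factorials in~\cite[\S4]{Loo}.

Several of our tools have precedents. The permutations behind Theorem~\ref{t:hard} are spirals and staircases, shapes used for permutation pattern matching in~\cite{JK,JOP}. Cutting a linear extension into connected pieces of prime size appears in~\cite{Sou}. The dynamic programming in \S\ref{ss:dp} is modeled on the algorithm of Alvarez, Bringmann, Curticapean and Ray for counting triangulations~\cite{ABCR}.

\subsection*{Paper structure}
In Section~\ref{s:setup} we derive all lower bounds from two lemmas. The constructions are in Section~\ref{s:con}, and the technical proofs are in Section~\ref{s:lemmas}. Sections~\ref{s:alg} and~\ref{s:depth} contain the upper bounds; from Sections~\ref{s:setup}--\ref{s:lemmas} they use only Lemma~\ref{l:shape}. Section~\ref{s:fin} describes what remains open.

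\section{Basic definitions and notation}

\subsection{Posets}
We write $\ext(P)$ for the number of linear extensions of~$P$. A subset is \emph{convex} if it contains everything that lies between two of its elements. We use two standard facts.

First, suppose a poset with a least and a greatest element is generated by a directed graph drawn in the plane without crossings, with all edges going upward. Then it has dimension at most two~\cite{BFR}. For any poset of dimension at most two, a representing permutation can be found in polynomial time.

Second, a rooted tree with $n$ vertices, ordered with the root on top, has $n!/\prod_v h(v)$ linear extensions. Here $h(v)$ is the size of the subtree at~$v$. This is the \emph{hook length formula}.

\subsection{Permutations}
A finite set in the plane with distinct abscissas and distinct ordinates defines a permutation. We identify $\si$ with the set of points $(i,\si(i))$. It \emph{contains} $\pi$ if some subset defines $\pi$, and \emph{avoids} $\pi$ otherwise. In $\alpha\oplus\beta$ we place $\beta$ northeast of $\alpha$, and in $\alpha\ominus\beta$ we place it southeast. Let $\iota_k=12\cdots k$ and $\delta_k=k\cdots21$.

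The eight symmetries of the square act on permutations. Inversion and the half-turn preserve $\ext(\si)$. Inversion exchanges $2413\leftrightarrow3142$ and $2341\leftrightarrow4123$. The half-turn exchanges $1432\leftrightarrow3214$ and $15432\leftrightarrow43215$.

\subsection{Other notation}
Let $[n]=\{1,\ldots,n\}$. Hardness refers to polynomial time Turing reductions. An integer with polynomially many digits is determined by its residues modulo polynomially many primes of polynomial size. These primes can be taken above any given polynomial bound.

\section{The setup for $\br(\pi)$}\label{s:setup}

\subsection{The exceptional patterns}

\begin{lemma}\label{l:shape}
A pattern lies in $\Av(\cB)$ if and only if it or its reversal has the form $\iota_a\oplus\rho\oplus\iota_b$ with $\rho\in\{\varnothing,21,231,312\}$. A pattern avoiding the ten patterns of Corollary~\ref{c:most} has the same form, up to reversal, with some $\rho$ of length at most~$5$.
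\end{lemma}

\begin{proof}
In both cases the pattern avoids $2143$, $2413$, $3142$ and $3412$. So its comparability graph has no induced $C_4$, $P_4$ or $2K_2$. Such a graph is built from one vertex by adding dominating and isolated vertices one at a time~\cite{CH}. Reversal complements the graph and preserves both lists of patterns, so assume the last vertex added is dominating. If no isolated vertex is added, the pattern is increasing. Otherwise it is $\iota_a\oplus\rho\oplus\iota_b$, where $\rho$ consists of the vertices present just after the last isolated one is added.

If $1432$ and $3214$ are avoided, there is no induced $K_{1,3}$, so only one isolated vertex is added. If $2341$ and $4123$ are avoided, at most one dominating vertex is added before it. This leaves the stated choices of $\rho$, and these do avoid~$\cB$. If instead $15432$, $43215$, $23451$ and $51234$ are avoided, both bounds become two.
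\end{proof}

For $k\ge4$, the first family has $2\bigl(1+(k-1)+2(k-2)\bigr)=6k-8$ members of length~$k$.

\subsection{Token systems}
A \emph{token system} $\cT$ has \emph{wires} $0,\ldots,L$ and \emph{tokens} $1,\ldots,M$. Token $\tau$ lies in a \emph{gap} $g_\tau$, between wires $g_\tau$ and $g_\tau+1$. For each of these two wires $i$ it has an integer \emph{parameter} $a_\tau(i)$, written in binary. The wires have \emph{totals} $d_i\ge0$ with sum~$M$.

An \emph{assignment} $\phi$ sends each token to one of its two wires. The \emph{factor} of $\tau$ is
$$a_\tau\bigl(\phi(\tau)\bigr)\,+\,\#\{\tau'<\tau \,:\, \phi(\tau')=\phi(\tau)\},$$
and the \emph{weight} of $\phi$ is the product of all factors. We call $\phi$ \emph{balanced} if each wire $i$ receives $d_i$ tokens. The \emph{value} $Z(\cT)$ is the total weight of the balanced assignments. By induction on $g$, all balanced assignments send the same number of tokens of gap $g$ to wire~$g$.

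We call $\cT$ \emph{closed} if the following holds for every assignment: whenever wire $i$ does not receive $d_i$ tokens, some token sent to a wire $i'\le i$ has factor zero.

\begin{lemma}\label{l:token}
Computing $Z(\cT)$ for closed token systems is \SP-hard. Moreover, whether a graph with $D$ vertices has a $K$-clique can be decided in time $(KD)^{O(1)}$ using the value of one closed token system with $O(K)$ wires.
\end{lemma}

The proof is in \S\ref{ss:token}.

\subsection{From tokens to permutations}
Let $|\cT|\ge L+M$ be the length of the description of~$\cT$. The next lemma is proved in Section~\ref{s:con}.

\begin{mainlem}\label{l:main}
Let $\cT$ be a closed token system and $q>M$ a prime. Given an oracle for $\ext(\si)$ on any one of the classes in Theorem~\ref{t:hard}, one can compute $Z(\cT)$ modulo $q$ in time $(q|\cT|)^{O(1)}$. Given an oracle on $\Av(4123)$, or on $\Av(1432)$, one can do so in time $(2^Lq|\cT|)^{O(1)}$.
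\end{mainlem}

\begin{proof}[Proof of Theorem~\ref{t:hard} and Corollary~\ref{c:most}]
The function $\ext(\si)$ is in \SP. The integer $Z(\cT)$ has polynomially many digits, so the theorem follows from Lemmas~\ref{l:token} and~\ref{l:main}. The corollary follows by symmetry and Lemma~\ref{l:shape}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:main} and~\ref{t:quasi}]
If $\pi$ contains $2143$, $2413$, $3142$ or $3412$, use Corollary~\ref{c:most}. Suppose it contains one of the other four patterns in~$\cB$. By the two lemmas and symmetry, an oracle for $\br(\pi)$ detects $K$-cliques in time $(2^KD)^{O(1)}$. This proves Theorem~\ref{t:main}(b).

For $3$-colorability, split the $\nu$ vertices into $K=\lceil\sqrt\nu\,\rceil$ groups of size at most~$K$. Form a graph on the proper colorings of single groups, joining compatible colorings of different groups. It has $D\le K3^K$ vertices, and its $K$-cliques are the proper colorings. The running time of the reduction, and hence the size of each query, is $2^{O(\sqrt\nu)}$. This gives the second claim of Theorem~\ref{t:quasi}.
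\end{proof}

\section{Poset constructions}\label{s:con}

Throughout this section, $\cT$ is a closed token system and $q>M$ is a prime.

\subsection{A chain and an antichain}
For each token $\tau$ and each of its wires $i$, choose $r_\tau(i)\in[2Mq]$, strictly increasing in the lexicographic order of $(i,\tau)$, such that
$$r_\tau(i)\,\equiv\, a_\tau(i)-d_{i-2}-d_{i-4}-\cdots \pmod q .$$
If $i$ is the even and $i'$ the odd wire of $\tau$, put $x_\tau=\frac12-r_\tau(i)<0$ and $y_\tau=r_\tau(i')-\frac12>0$. Let $\si$ consist of the chain of points $c_j=(j,j)$, $|j|\le2Mq$, and one point for each token. This point is $(x_\tau,y_\tau)$ if $g_\tau$ is even, and $(y_\tau,x_\tau)$ if $g_\tau$ is odd.

\begin{lemma}\label{l:spiral}
We have $\si\in\Av(2143,3412,3142)$ and $\ext(\si)\equiv Z(\cT)\pmod q$.
\end{lemma}

\begin{proof}
Tokens whose gaps have equal parity have nested intervals $[x_\tau,y_\tau]$. Hence the tokens form an antichain. Neither $2143$ nor $3412$ is the union of a chain and an antichain, so both are avoided.

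In a copy of $3142$, the entries $1,4$ must be on the chain. The entry $3$ must be a token $\tau$ of even gap, and the entry $2$ a token $\tau'$ of odd gap. Comparing them with the two chain points gives $x_\tau<x_{\tau'}$ and $y_\tau<y_{\tau'}$. The first inequality implies $g_\tau\ge g_{\tau'}+1$, and the second implies $g_\tau+1\le g_{\tau'}$, a contradiction.

Given a linear extension, send a token to its even wire if it precedes $c_0$, and to its odd wire otherwise. To count the extensions giving an assignment $\phi$, insert the tokens into the chain in increasing order of $r_\tau(\phi(\tau))$. The number of places for $\tau$ is $r_\tau(\phi(\tau))$ plus the number of tokens already on its side of~$c_0$. This is congruent to the factor of $\tau$, provided all wires before $\phi(\tau)$ receive their totals. So a balanced $\phi$ contributes its weight modulo~$q$. For any other $\phi$, apply closedness to the first wire with a wrong count. The contribution is then divisible by~$q$.
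\end{proof}

\subsection{Schedules}
A \emph{schedule} of length $T$ consists of disjoint sets $J_0,\ldots,J_L\subseteq[T-1]$ of \emph{ticks}, and an interval $[s_\tau,t_\tau]$ for each token, such that
$$s_\tau\in J_{g_\tau},\qquad t_\tau\in J_{g_\tau+1},\qquad s_1<t_1<s_2<t_2<\cdots$$
The ticks in $J_i$ cut $[0,T]$ into intervals, the \emph{blocks} of wire~$i$. A poset $Q$ on the blocks and tokens is \emph{compatible} with the schedule if:
\begin{enumerate}[label=(\roman*)]
\item $u\prec v$ implies that $u$ ends no later than $v$ begins;
\item $u\prec v$ whenever $u$ ends exactly where $v$ begins.
\end{enumerate}
An \emph{inflation} of $Q$ is obtained by substituting a nonempty antichain for each block.

\begin{lemma}\label{l:clock}
Given a compatible poset $Q$, one can compute $Z(\cT)$ modulo $q$ in time $(Tq|\cT|)^{O(1)}$ using the number of linear extensions of one inflation of~$Q$.
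\end{lemma}

The proof is in \S\ref{ss:clock}. We need two schedules.

\begin{lemma}\label{l:stair}
There is a schedule of length $O(LM)$ and a compatible poset whose inflations are all represented in $\Av(3412,23451,51234,52341)$.
\end{lemma}

\begin{proof}
Let $T=(2L+2)(2M+1)$. Give wire $i$ the ticks $t_{h,i}=(2L+2)h+(-1)^hi$ for $h\in[2M]$, and put $t_{0,i}=0$. Give token $\tau$ the interval $[t_{2\tau-1,\,g_\tau},\,t_{2\tau,\,g_\tau+1}]$. Let $u\prec v$ if and only if $u$ ends no later than $v$ begins. This order is compatible, and an inflation just repeats some intervals.

Let \emph{layer} $h$ consist of the intervals beginning at some $t_{h,i}$. Intervals in one layer are nested, and intervals in layers at distance at least two are disjoint. Shrink the intervals slightly, making all endpoints distinct and keeping nested intervals nested. Represent $[s,t]$ by the point $(s,t)$ in an even layer, and by $(t,s)$ in an odd layer. Disjoint intervals give comparable points, in the right order. Intervals in one layer give incomparable points. If intervals in adjacent layers meet, the point of the even layer is northwest of the other. So the points represent the inflation.

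An interval order does not contain two mutually incomparable $2$-chains, so $3412$ is avoided. A point of layer $h$ is incomparable only to points of the three antichains formed by layers $h-1,h,h+1$. This excludes $23451$ and $51234$. In a copy of $52341$, the entries $2,3,4$ lie in layers $h-1,h,h+1$, and both $5$ and $1$ lie in layer~$h$. But then $5$ and $1$ are on the same side of the entry $2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:dyadic}
There is a schedule of length $O(2^LM)$ and a compatible poset whose inflations are all represented in $\Av(4123)$.
\end{lemma}

\begin{proof}
Let $T=2^{L+3}(M+1)$, and let $J_i$ consist of the odd multiples of~$2^i$. Give each element a center $c$ and a \emph{chord}, as follows:
$$
\begin{array}{llll}
 & \text{center} & \text{interval} & \text{chord}\\[2pt]
\text{block of wire } i & c\in2^{i+1}\mathbb Z & [c-2^i,\,c+2^i]\cap[0,T] & [c-2^{i+1},\,c+2^{i+1}]\\[2pt]
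\text{token $\tau$ of gap } g\quad & c=2^{L+3}\tau\quad & [c-2^g,\,c+2^{g+1}] & [c-2^{g+1},\,c+2^{g+2}]
\end{array}
$$
Chords of different tokens are disjoint. Let $u\prec v$ if each end of the chord of $u$ is strictly smaller than the corresponding end for~$v$. Thus two elements are incomparable exactly when their chords are nested. Condition~(ii) is read off the table.

For~(i), we first show that elements whose intervals overlap in positive length have nested chords. For blocks of wires $i\le i'$, the distance between the centers is a multiple of $2^{i+1}$ less than $2^{i'+1}$. So it is at most $2^{i'+1}-2^{i+1}$, and the first chord lies in the second.

Now take a token of gap $g$ with center~$c$. A block of a wire $i\le g$ overlapping it also overlaps a block of wire $g$ centered at $c$ or $c+2^{g+1}$. The chords of these two lie in the chord of the token. A block of a wire $i>g$ overlapping the token also overlaps the block of wire $g+1$ centered at~$c$. The chord of that block contains the chord of the token. This proves the claim.

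It remains to check that $u\prec v$ forces $u$ to have the smaller center. Write chords as $[c-\lambda,c+\rho]$, where $\lambda\le\rho\le2\lambda$ are powers of two. If $u\prec v$ and $c_v\le c_u$, then $\lambda_v<\lambda_u\le\rho_u<\rho_v$, which is impossible. So (i) holds.

An inflation repeats some chords. List all chords by weakly increasing length, and extend the $m$-th by $m\ve$ at both ends, for a small $\ve>0$. Represent $[l,r]$ by the point $(r,l)$. These points represent the inflation, and a point southeast of another has the larger chord.

A copy of $4123$ thus gives three unperturbed chords with $l_1<l_2<l_3<r_1<r_2<r_3$. Each has in its interior two distinct ends of the other two. At most one is a token. Give rank $i$ to a block of wire $i$, and rank $g+\frac12$ to a token of gap~$g$. Take one of the three with least rank, and let $j$ be this rank rounded up. The ends of the other two are multiples of $2^{j+1}$. But its interior contains only one such multiple, a contradiction.
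\end{proof}

\subsection{Stacked zigzags}\label{ss:zig}
For each wire $i$ take \emph{nodes} $(i,0),\ldots,(i,W_i)$, where $W_i$ is even. A node $(i,j)$ with $j$ odd is a single element, called a \emph{valley}. A node with $j$ even is a nonempty chain, called a \emph{peak}. Put each valley below the top of the peak on its left, and below the bottom of the peak on its right. The resulting diagram is a path, called \emph{zigzag}~$i$. Number its elements $1,\ldots,n_i$ along the path from the left.

A \emph{link} $u\to v$ puts the top of node $u$ below the bottom of node~$v$. We use two variants:
\begin{enumerate}[label=(\Alph*)]
\item $W_i=4M+2$, with all links $(i,j)\to(i+1,j)$;
\item $W_i=2^{L-i}(4M+2)$, with all links $(i,2j)\to(i+1,j)$.
\end{enumerate}
Draw node $(i,j)$ at abscissa $j/W_i$, with valleys at height $3i$ and peaks within heights $[3i+1,3i+2]$. All links are vertical, and no edges cross. The elements with a given abscissa form a chain, called a \emph{column}.

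For each token $\tau$, subdivide by one new element the link from zigzag $g_\tau$ to zigzag $g_\tau+1$ at abscissa $4\tau/(4M+2)$. Let $b_\tau(i)$ be the number of its neighbor in zigzag~$i$. Going from left to right, choose the length of the preceding peak in $[q]$ so that $b_\tau(i)\equiv a_\tau(i)\pmod q$. All other peaks are single elements.

Let $m$ be the number of elements so far. Put $G=q(m+1)$ and $X_i=(L+1+i)\,G$. For a prime $p>2(X_L+m)$, attach $X_i$ new minimal elements below the first element of zigzag $i$, and
$$Y_i\,=\,p-X_i-n_i-d_i\,>\,p/2$$
new minimal elements below its last element. We call these \emph{pendants}. The resulting poset $P_p$ has $(L+1)p$ elements.

Let $\cT'$ be $\cT$ with parameters $X_i+b_\tau(i)$ in place of $a_\tau(i)$. It does not depend on $p$, and $Z(\cT')\equiv Z(\cT)\pmod q$.

\begin{lemma}\label{l:slice}
With an explicit sign,
$$\ext(P_p)\,\equiv\,\pm\, Z(\cT')\,\prod_{i=0}^L\frac{X_i!}{(X_i+n_i+d_i-1)!}\pmod p.$$
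\end{lemma}

The proof is in \S\ref{ss:slice}.

\begin{lemma}\label{l:zig}
The poset $P_p$ has dimension at most two. A permutation representing it avoids $2143$, $14325$ and $15432$ in variant~\textup{(A)}, and avoids $1432$ in variant~\textup{(B)}.
\end{lemma}

\begin{proof}
Draw the pendants to the left and right of the picture. The other minimal elements lie in zigzag $0$, and the maximal ones lie in zigzag~$L$. So a least and a greatest element can be added without crossings. This proves the first claim.

In variant (A), the elements above a pendant, or above an element of a peak column, lie in one column. The elements above a valley lie in three columns. This excludes $15432$. Every open interval lies in two columns, which excludes $14325$. In a copy of $2143$, the two lower elements would be valleys of different columns. Their common upper bounds lie in one column, a contradiction.

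In variant (B), let $F(u,u')$ be the upper ideal generated by two consecutive peaks $u,u'$ of a zigzag. We claim it is the union of two chains, beginning with $u$ and with~$u'$. This is clear in zigzag $L$, and we use downward induction. One of the peaks, say $u$, is linked to a peak~$w$. The other is linked to an adjacent valley~$v$. Let $w'$ be the other peak next to $v$, and take the two chains of $F(w,w')$. Discard the elements of $w'$ that are not above $v$, since they are not in $F(u,u')$. Put $u$ in front of the chain of $w$, and $u',v$ in front of the chain of $w'$, including any tokens on the two links. This proves the claim.

The elements strictly above any given element lie in some $F(u,u')$. So they contain no antichain of size three, and $1432$ is avoided.
\end{proof}

\subsection{Proof of Main Lemma~\ref{l:main}}
For the first class, use Lemma~\ref{l:spiral}. For the second class and for $\Av(4123)$, combine Lemma~\ref{l:clock} with Lemmas~\ref{l:stair} and~\ref{l:dyadic}. For the third class and for $\Av(1432)$, Lemmas~\ref{l:slice} and~\ref{l:zig} give $Z(\cT')$ modulo any prime $p>2(X_L+m)$. Recover $Z(\cT')$ from these residues and reduce it modulo~$q$. Here $m=O(LMq)$ in variant~(A), and $m=O(2^LMq)$ in variant~(B). \qed

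\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l:token}}\label{ss:token}
A \emph{program} is a list of instructions acting on integer registers $R_1,\ldots,R_{2K}$, initially zero. There are two kinds of instruction.
\begin{itemize}
\item A \emph{move} of size $N$ at $j$ chooses $s\in\{0,\ldots,N\}$ and has weight $\binom Ns^2s!$. A \emph{forward} move transfers $s$ from $R_j$ to $R_{j+1}$. A \emph{backward} move transfers $N-s$ from $R_{j+1}$ to~$R_j$.
\item A \emph{test} $(j,v)$ changes nothing and has weight $R_j-v$.
\end{itemize}
The \emph{value} of the program is the sum of the products of weights, over all runs that end with every register zero.

\medskip\nin\textbf{\textit{Step 1}}: \emph{From constraints to programs.}
Consider variables $y_1,\ldots,y_K\in\{0,\ldots,D-1\}$, where $D\ge2$, with a set of allowed pairs $(y_i,y_j)$ for each $i<j$. Put $B=D+1$ and fix an even $E>0$. Let $H$ be the total size of the moves below, so that always $|R_j|\le H$.

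To \emph{require} $R_j\in A$, perform the test $(j,v)$ exactly $E$ times for each integer $v\in[-H,H]\smallsetminus A$. This multiplies the weight by zero if $R_j\notin A$. Otherwise it multiplies the weight by $E$-th powers of nonzero integers of absolute value at most~$2H$. The program has three parts.

\begin{enumerate}
\item For each $i$, make a forward move of size $B(D-1)$ at $2i-1$, and require $B\mid R_{2i}$. Now $R_{2i}=-R_{2i-1}=By_i$, with $y_i$ chosen freely.
\item For each $i<j$ do the following, with moves of size $D-1$. Move forward at $2i$ and require $D\mid R_{2i}$. This forces $s=y_i$. For $l=2i+1,\ldots,2j-1$, move forward at $l$ and require $B\mid R_l$. Now $R_{2j}=By_j+y_i$; require that it encodes an allowed pair. For $l=2j-1,\ldots,2i$, move backward at $l$ and require $B\mid R_{l+1}$. This restores the registers.
\item For each $i$, make a backward move of size $B(D-1)$ at $2i-1$.
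\end{enumerate}

Runs of nonzero weight ending at zero correspond bijectively to solutions of the constraints, and their weights are positive. With $E=2$, this detects $K$-cliques.

For $D=2$, the moves of each such run have total weight~$6^K$. If $E+1$ is a prime greater than $2H$, then by Fermat's theorem the value is $6^K$ times the number of solutions, modulo $E+1$. Varying the prime, we can count independent sets of a graph with $K$ vertices. This problem is \SP-complete~\cite{Val}.

\medskip\nin\textbf{\textit{Step 2}}: \emph{From programs to tokens.}
Use wires $0,\ldots,4K-1$. Wire $2j-1$ stands for $R_j$, and the even wires are \emph{buffers}. Number the moves $t=1,\ldots,T$. At each instruction, the \emph{capacity} $\kappa$ of buffer $2j$ is the total size of the moves at $j$ so far, including the current one. Let $z$ be an indeterminate.

If move $t$ has size $N$ and is made at $j$, replace it by $N$ \emph{early} tokens followed by $N$ \emph{late} tokens. Replace a test $(j,v)$ by one token. Their gaps and parameters are:
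$$
\begin{array}{lccc}
 & \text{gap} & \text{parameter at the buffer} & \text{parameter at the register}\\[2pt]
\text{early} & 2j & z^{T+2-t} & z\\
\text{late} & 2j-1 & -\kappa & z^t\\
\text{test} & 2j-2 & -\kappa & \text{an integer chosen below}
\end{array}
$$
Call an assignment \emph{regular} if each move of size $N$ sends exactly $N$ tokens to its buffer, and no test token goes to a buffer. Then, for some $s$, the move sends $s$ early tokens to $R_{j+1}$ and $s$ late tokens to the buffer. So a regular assignment describes a run.

In a regular assignment, the number of tokens on wire $2j-1$ differs from $R_j$ by an amount that depends only on the position in the program. We can therefore choose the parameter of each test token so that its factor is $R_j-v$. Take the totals from the run in which nothing is transferred. Then a regular assignment is balanced exactly when its run ends at zero.

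Consider any balanced assignment of nonzero weight. No buffer ever exceeds its capacity. Indeed, the early tokens come just after the capacity grows by $N$, and any other token sent to a full buffer has factor zero.

Give the tokens of move $t$ the \emph{cost} $t$, and give test tokens the cost $T+1$. Sending a token to its buffer, instead of its register, changes the degree in $z$ of its factor by minus its cost, plus $T+1$ if its gap is even. The number of tokens of even gaps sent to buffers is fixed. So the degree of the weight is a constant minus the total cost of the tokens sent to buffers.

Each buffer receives a fixed number of tokens. The number of those with cost at most $t\le T$ is at most its capacity after move~$t$. Equality for all buffers and all $t$ means that the assignment is regular. Hence the degree is at most a known number $\Delta$, with equality exactly for regular assignments.

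A move with choice $s$ is realized in $\binom Ns^2$ ways. Its late tokens sent to the buffer contribute $(-s)(1-s)\cdots(-1)=(-1)^ss!$, and its other factors are monic. The sum of all $s$ is the same for all balanced regular assignments. So, up to a known sign, the coefficient of $z^\Delta$ in $Z$ is the value of the program. All coefficients of $Z$ have polynomially many digits. We substitute for $z$ a sufficiently large integer with polynomially many digits, and round $Z/z^\Delta$.

\medskip\nin\textbf{\textit{Step 3}}: \emph{Closing the system.}
Add a wire $-1$ with total $d'_{-1}=0$, and put $d_i'=d_i+M$ for $i\ge0$. For $i=0,\ldots,L$ in turn, append a batch of $M$ tokens between wires $i-1$ and~$i$, one for each $v\in\{0,\ldots,M\}\smallsetminus\{d_i\}$. If such a token has $l$ predecessors in its batch, its parameters are $-d'_{i-1}$ at wire $i-1$ and $-v-l$ at wire~$i$.

Suppose no token sent to a wire $i'\le i$ has factor zero. Let $j\le i+1$, and assume that wire $j-1$ holds $d'_{j-1}$ tokens before batch $j$; this is true for $j=0$. Then the whole batch goes to wire $j$, since the first token to do otherwise would have factor zero. Its factors are $x-v$, where $x$ is the number of old tokens on wire~$j$. If $j\le i$, this forces $x=d_j$, so wire $j$ holds $d'_j$ tokens after the batch.

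By induction, wire $i$ receives exactly $d'_i$ tokens. So the new system is closed. Its value is the old value times the known nonzero number $\prod_i\prod_{v\ne d_i}(d_i-v)$. \qed

\subsection{Proof of Lemma~\ref{l:clock}}\label{ss:clock}
Let $N\ge4T(q+1)$ be a multiple of $q$, chosen below. For each tick $t$ choose an integer $r(t)$ within $q$ of $Nt/T$, such that
$$r(s_\tau)\equiv a_\tau(g_\tau),\qquad r(t_\tau)+1\equiv a_\tau(g_\tau+1)\pmod q .$$
Put $r(0)=0$ and $r(T)=N$. Inflate each block $[s,t]$ to $r(t)-r(s)$ elements. Replacing these antichains by chains divides the number of linear extensions by a product of factorials. By (ii), in the resulting poset $P$ each wire is a chain of $N$ elements.

Label each wire by $N$ independent uniform points of $[0,1]$, sorted increasingly. Label the tokens by further independent uniform points. Given the labels of the wires, let $V$ be the conditional probability that the whole labeling preserves order. Then
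$$\mathbb E\,V\,=\,(N!)^{L+1}\,\ext(P)\,/\,|P|!\,.$$

For $t\in J_i$, let $U_t^-$ and $U_t^+$ be the labels of ranks $r(t)$ and $r(t)+1$ on wire~$i$. Call the labels \emph{good} if $|U^\pm_t-t/T|<1/(2T)$ for all ticks. By Hoeffding's inequality, this fails with probability at most $4Te^{-N/(8T^2)}$. For good labels we claim that $V$ equals
$$V^\ast\,=\,\prod_\tau\,\bigl(U^+_{t_\tau}-U^-_{s_\tau}\bigr).$$
By (ii), each token $\tau$ must lie between $U^-_{s_\tau}$ and $U^+_{t_\tau}$. Suppose they all do. Then every relation between touching intervals holds. By (i), in any other relation $u\prec v$, the interval $u$ ends at a tick $t$ and $v$ begins at a tick $s>t$. This relation holds because $U_t^+<U_s^-$. The claim follows, and so $|\mathbb EV-\mathbb EV^\ast|\le8Te^{-N/(8T^2)}$.

The order statistics of $N$ uniform points, of ranks $k_1\le\cdots\le k_x$, satisfy
$$\mathbb E\,\prod_{j=1}^xU_{(k_j)}\,=\,\prod_{j=1}^x\frac{k_j+j-1}{N+j}\,.$$
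Indeed, add $x$ new uniform points one at a time. Both sides give the probability that the $j$-th falls below $U_{(k_j)}$ for every~$j$.

Expand $V^\ast$ as a sum over assignments and apply this formula on each wire. The numerators are congruent modulo $q$ to the factors of the tokens. Put $\Lambda=\bigl((N+1)\cdots(N+M)\bigr)^{L+1}$. Then every term of $\Lambda\,\mathbb EV^\ast$ is an integer. The unbalanced terms are divisible by $q$, since $\cT$ is closed. The balanced terms all carry the same known sign. Hence
$$\Lambda\,\mathbb EV^\ast\,\equiv\,\pm\,Z(\cT)\,\prod_i\frac{M!}{d_i!}\pmod q .$$
The last product is invertible, as $q>M$. Finally, for a suitable $N$ polynomial in $T,q,L,M$, we have $8T\Lambda e^{-N/(8T^2)}<1/2$. We then obtain $\Lambda\,\mathbb EV^\ast$ by rounding $\Lambda\,\mathbb EV$. \qed

\subsection{Proof of Lemma~\ref{l:slice}}\label{ss:slice}
Cut each linear extension of $P_p$ into $L+1$ consecutive \emph{pieces} of size~$p$. Then $\ext(P_p)$ is the sum, over all possible sequences of pieces, of the product of their numbers of linear extensions. A piece is convex, so its order is generated by the edges inside it. If it is disconnected, its number of linear extensions is divisible by some $\binom pj$ with $0<j<p$. So we may assume that all pieces are connected.

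Each pendant now lies in the piece of its neighbor. Since $Y_i>p/2$, each piece contains the last element of exactly one zigzag. Let $A_i$ be the piece for zigzag~$i$. The number of left pendants in $A_i$ is a multiple of $G>m$, and is within $m$ of~$X_i$. So it equals~$X_i$. Any two of the $X_j$ sum to more than $X_L$, hence $A_i$ contains the first element of zigzag~$i$.

We obtain $L+1$ disjoint paths, the $i$-th joining the two ends of zigzag~$i$. A vertical line between columns meets exactly $L+1$ edges, one from each zigzag. So each path crosses each such line exactly once. Being disjoint curves in the plane, the paths keep their vertical order. Hence the $i$-th path is zigzag~$i$.

Each token now lies in one of its two adjacent pieces. The sizes of the pieces force this assignment to be balanced, and the links force the order $A_0,\ldots,A_L$. Conversely, each balanced assignment gives one valid sequence of pieces.

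The diagram of $A_i$ is a tree with $p$ vertices. Reversing one edge negates $\ext(A_i)$ modulo $p$, since the two counts add up to the count for a disconnected poset. Direct all edges toward the last element of the zigzag. The total number of reversals in all pieces is the same for every balanced assignment.

Now apply the hook length formula. Pendants and tokens have hook~$1$. The element number $b<n_i$ of the zigzag has hook $X_i+b$ plus the number of tokens of $A_i$ attached at positions up to~$b$. These hooks run through $X_i+1,\ldots,X_i+n_i+d_i-1$, skipping one value for each token $\tau\in A_i$. The skipped value is $X_i+b_\tau(i)$ plus the number of earlier tokens in $A_i$. This is the factor of $\tau$ in~$\cT'$. The root has hook $p$, and $(p-1)!\equiv-1$. Summing over the balanced assignments gives the formula. \qed

\section{Permutations of small depth}\label{s:alg}

\subsection{Lifts and depth}
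Let $C=\{0,\ldots,n+1\}^3$, with unit vectors $\epsilon_1,\epsilon_2,\epsilon_3$ and $\one=(1,1,1)$. In the cube and in the plane, $\le$ is the coordinatewise order, and $u\ll v$ means strict inequality in every coordinate. A \emph{weak antichain} is a subset of $C$ with no pair $u\ll v$.

A \emph{lift} of $\si$ is a weak antichain $S=\{(p,z(p)):p\in\si\}$, where $z(p)\in[n]$. Equivalently, $z$ weakly reverses the order of~$P_\si$. Let $\Omega(N)$ be the number of lifts with values in~$[N]$. Bijective $z$ correspond to linear extensions, so
\begin{equation}\label{eq:ie}
\ext(\si)\,=\,\sum_{N=1}^n(-1)^{n-N}\binom nN\,\Omega(N).
\end{equation}

Fix a lift~$S$. A point $v\in C$ is \emph{free} if $S\cup\{v\}$ is a weak antichain. The free points form a convex set. A horizontal or vertical lattice segment in the square $\{0,\ldots,n+1\}^2$ is \emph{flat} if, for some $z$, all points over it at height $z$ are free.

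Suppose a horizontal segment with ends $u\le v$ is not flat. Then there are $p,q\in\si$ with $p\ll v$, $u\ll q$ and $z(p)<z(q)$. We cannot have $p\ll q$. Therefore
\begin{equation}\label{eq:obs}
x(u)<x(q)<x(p)<x(v),\qquad y(p)<y(u)<y(q),\qquad z(p)<z(q).
\end{equation}
The same holds for vertical segments, with $x$ and $y$ exchanged. In particular, unit segments are flat.

Let $f(u)$ be the least number of flat segments in a path from $u$ to the boundary of the square. The \emph{depth} $\dep(\si)$ is the maximum of $f(u)$ over all lifts and all lattice points~$u$.

\begin{thm}\label{t:alg}
Given $\si\in S_n$ and $r\ge\dep(\si)$, one can compute $\ext(\si)$ in time $n^{O(r)}$.
\end{thm}

We extend each lift to a canonical surface, describe these surfaces by local rules, and count them by cutting along paths with $O(r)$ bends.

\subsection{Surfaces}
A \emph{diagonal} is a nonempty intersection of $C$ with a line parallel to~$\one$. Two diagonals are adjacent if they contain points $v$ and $v+\epsilon_i$. The resulting graph $H$ is a hexagon in the triangular lattice. Points on adjacent diagonals are always comparable. The boundary vertices of $H$ are the diagonals with a single point. These points have one coordinate $0$ and another $n+1$, and form the \emph{frame}~$F$.

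A \emph{surface} is a weak antichain meeting every diagonal. These are the familiar stepped surfaces of boxed plane partitions.

\begin{lemma}\label{l:surf}
Every weak antichain lies in a surface. A set $\Si$ with one point on each diagonal is a surface if no two of its points on adjacent diagonals are related by~$\ll$. A surface is convex, and has a point over every lattice point of the square.
\end{lemma}

\begin{proof}
Suppose a maximal weak antichain misses a diagonal. Then each point of the diagonal is $\ll$ or $\gg$ some member. The lowest point is of the first kind, and the highest is of the second. So $v\ll a$ and $b\ll v+\one$ for some $v$ and some members $a,b$. Then $b\ll a$, a contradiction.

For $\Si$ as in the second claim, let $U=\{v+j\one\in C: v\in\Si,\ j\ge0\}$. If $v\in\Si$ and $v+\epsilon_i\in C$, the hypothesis gives $v+\epsilon_i\in U$. Hence $U$ is an upper ideal of~$C$. If $u\ll v$ in $\Si$, then $v-\one\in U$, which is absurd. So $\Si$ is a surface.

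The set $U$ contains every $(x,y,n+1)$. The lowest point $w\in U$ over $(x,y)$ lies in $\Si$, since otherwise $w-\one\in U$ and so $w-\epsilon_3\in U$. Finally, let $u\le w\le v$ with $u,v\in\Si$. Every other point of the diagonal of $w$ is $\gg u$ or $\ll v$. Hence $w\in\Si$.
\end{proof}

For a surface $\Si$, put $\Si_0=F$. For odd $j$, let $\Si_j$ consist of the points of $\Si$ that are $\ge$ some point of $\Si_{j-1}$. For even $j>0$, use $\le$ instead. These sets increase, and they exhaust $\Si$ because $H$ is connected. The \emph{level} $\ell(v)$ is the least $j$ with $v\in\Si_j$.

Call a surface $\Si\supseteq S$ \emph{greedy} if for every odd $j$ it contains the set
\begin{equation}\label{eq:greedy}
\bigl\{\,w\in C\ :\ w\ge a \text{ for some } a\in\Si_{j-1},\ \ w\not\gg b \text{ for all } b\in S\cup\Si_{j-1}\bigr\},
\end{equation}
and the dual condition, with all inequalities reversed, holds for every even $j>0$.

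\begin{lemma}\label{l:greedy}
Every lift has a unique greedy surface. Its levels are at most $4\dep(\si)+4$.
\end{lemma}

\begin{proof}
In a greedy surface, $\Si_j$ equals the set \eqref{eq:greedy} or its dual. This proves uniqueness.

For existence, define sets $K_j$ by the same recursion, starting from $K_0=F$. We check inductively that $S\cup K_j$ is a weak antichain and that $K_j\supseteq K_{j-1}$. Let $j$ be odd. No point of $S\cup K_j$ is $\gg$ a point of $S\cup K_{j-1}$. Since each point of $K_j$ is $\ge$ a point of $K_{j-1}$, none is $\gg$ a point of $K_j$ either. The inclusion is clear, and even $j$ is dual. Now extend $S\cup\bigcup_jK_j$ to a surface~$\Si$. Then $\Si_j=K_j$ by induction, so $\Si$ is greedy.

Next, let $u,u'$ be comparable free points, with $u$ comparable to some $a\in\Si_j$. We claim that $u'$ is comparable to a point of $\Si_{j+2}$. Up to duality, the only nontrivial case is $a\le u\ge u'$. Let $k\in\{j+1,j+2\}$ be odd. Take a minimal $w$ with $u'\le w\le u$ that is $\ge$ some point of $\Si_{k-1}$. If $w=u'$, we are done. Otherwise, by minimality, $w$ is not $\gg$ any point of $\Si_{k-1}$. Also $w$ is free, by convexity. So $w\in\Si_k$, which proves the claim.

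Every $v\in\Si$ is free, and every boundary point of the square lies under a point of~$F$. Lifting a shortest path of flat segments, we reach $v$ from $F$ in at most $2\dep(\si)+1$ steps between comparable free points. By the claim, $v$ is comparable to a point of level at most $4\dep(\si)+2$.
\end{proof}

\subsection{Local rules}
Fix $N\le n$. Label each point $v$ of a greedy surface by $\ell(v)$ and by two bits. The bit $\alpha(v)$ records whether $v$ is $\ge$ a point of $S$, and $\beta(v)$ whether $v$ is $\le$ a point of~$S$. If $v=(p,z)$ with $p\in\si$, also record the sign $\gamma(v)\in\{-,0,+\}$ of $z-z(p)$.

The \emph{lower neighbors} of $v$ are the points $v-\epsilon_i$ that lie in~$\Si$. Consider the following rules for a point $v\in\Si$, together with their duals. The dual of a rule reverses the order, and exchanges $\alpha$ with $\beta$, $+$ with $-$, and odd $j$ with even $j>0$.

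\begin{enumerate}[label=(R\arabic*)]
\item No point of $\Si$ on an adjacent diagonal is $\ll v$.
\item For $v$ over a point of $\si$, we have $\gamma(v)=+$ if and only if $v-\epsilon_3\in\Si$ and $\gamma(v-\epsilon_3)\ne-$. If $\gamma(v)=0$, the height of $v$ is in~$[N]$.
\item $\alpha(v)=1$ if and only if $\gamma(v)=0$ or some lower neighbor has $\alpha=1$.
\item $\ell(v)=0$ if and only if $v\in F$. For odd $j$, we have $\ell(v)\le j$ if and only if $\ell(v)<j$ or some lower neighbor has $\ell\le j$.
\item Let $j$ be odd, $\ell(v)\le j$, $v+\epsilon_i\in C$ and $v'=v+\epsilon_i-\one\in\Si$. Then $\ell(v')\le j$ or $\alpha(v')=1$.
\end{enumerate}

\begin{lemma}\label{l:local}
Let $r\ge\dep(\si)$. Then $\Omega(N)$ is the number of ways to choose one labeled point on each diagonal, with $\ell\le4r+4$, so that all the rules hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:surf}, rule (R1) says that the chosen set $\Si$ is a surface. Its points over any $p\in\si$ form a nonempty segment. Rule (R2) says that the signs on this segment read $-\cdots-0+\cdots+$, with exactly one zero. The zeros thus form a lift $S\subseteq\Si$ with values in~$[N]$.

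By convexity, comparable points of $\Si$ are joined by monotone lattice paths in~$\Si$. So, by induction, (R3) and (R4) say exactly that $\alpha,\beta,\ell$ have their intended meanings.

It remains to show that (R5) is equivalent to greediness. If $\Si$ is greedy and $v'\in\Si$, then $v+\epsilon_i\notin\Si$. So $v+\epsilon_i\gg b$ for some $b\in S\cup\Si_{j-1}$. Thus $v'\ge b$, which gives~(R5).

Conversely, let $w\ge a\in\Si_{j-1}$ and $w\notin\Si$. On an increasing lattice path from $a$ to $w$, the first point outside $\Si$ is some $v+\epsilon_i$ with $v\in\Si_j$. Then $v'\in\Si$ by (R1). Rule (R5) gives $b\in S\cup\Si_{j-1}$ with $b\le v'\ll w$. So $w$ is not in the set~\eqref{eq:greedy}. Now apply Lemma~\ref{l:greedy}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:alg}}\label{ss:dp}
We may assume $r\le n$. By \eqref{eq:ie}, it suffices to compute $\Omega(N)$. A \emph{view} at a vertex of $H$ is a choice of labeled points on this diagonal and the adjacent ones, with $\ell\le4r+4$, that satisfies the rules at the central point. By Lemma~\ref{l:local}, we must count \emph{configurations}: choices of a view at every vertex, such that adjacent views agree where they overlap.

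\medskip\nin\textbf{\textit{Step 1}}: \emph{A spanning tree.}
If $\ell(v)=j$ is odd, let the \emph{parent} of $v$ be $v-\epsilon_i$, for the least $i$ with $v-\epsilon_i\in\Si_j$. For even $j>0$, use $v+\epsilon_i$. On the frame, fix a root, and let the parent of every other point be its clockwise neighbor. The parent is determined by the view. In a configuration, the parent edges form a spanning tree of $H$ containing all boundary edges but one.

Follow the path from a point to the root. The level never increases. While it is constant and positive, the index $i$ never decreases. Indeed, if $v-\epsilon_i-\epsilon_{i'}\in\Si_j$ with $j$ odd, then $v-\epsilon_{i'}\in\Si_j$ by convexity. So the path consists of $O(r)$ straight runs.

\medskip\nin\textbf{\textit{Step 2}}: \emph{There are few root paths.}
Along any axis-parallel run in $\Si$, the labels change $O(1)$ times. The bits $\alpha,\beta$ are monotone. The sign $\gamma$ is monotone on a run parallel to $\epsilon_3$, and any other run passes over at most one point of~$\si$. The level takes at most three values, since the points are comparable. Each $\Si_j$ with $j>0$ meets the run in an initial or final part, and $F$ meets it in the whole run or only at its ends.

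The \emph{type} of a view is the view up to translation. There are $r^{O(1)}$ types, since the points of a view have only $13$ possible offsets from the center. For each offset, the translate of a run meets $\Si$ in a run, by convexity. So the type also changes $O(1)$ times along a run. Along a root path it changes at most $cr$ times, for an absolute constant~$c$.

Let $\cP$ be the set of all simple paths in $H$ ending at the root, with a view at each vertex, such that the path follows the parents, consecutive views agree, and the type changes at most $cr$ times. Such a path is determined by its first view and its changes of type. So $\cP$ can be listed in time $n^{O(r)}$. It contains every root path of every configuration.

\medskip\nin\textbf{\textit{Step 3}}: \emph{The recursion.}
A \emph{state} is an edge $uv$ of $H$ with paths $\Pi_u,\Pi_v\in\cP$ from its ends which coincide, views included, once they meet. If $uv$ is a parent edge, put $W(\Pi_u,\Pi_v)=1$. Otherwise $uv$ and the two paths enclose a disc. Let $W(\Pi_u,\Pi_v)$ be the number of choices of views inside this disc such that adjacent views agree along all edges of the closed disc, and the path of parents from each vertex belongs to~$\cP$.

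This number is zero if the views at $u$ and $v$ disagree. Otherwise, let $uvw$ be the triangle of $H$ in the disc. Then
$$W(\Pi_u,\Pi_v)\,=\,\sum_{\Pi_w}\,W(\Pi_u,\Pi_w)\,W(\Pi_w,\Pi_v).$$
The sum is over the paths $\Pi_w\in\cP$ from $w$ that stay inside the disc until they meet $\Pi_u$ or $\Pi_v$, and then follow that path. Indeed, $\Pi_w$ splits the disc minus the triangle into the discs of $uw$ and $wv$, possibly empty. No edge joins their interiors, so the choices in them are independent.

Both discs have fewer triangles. So we can compute $W$ for all $n^{O(r)}$ states, in order of size. The number of configurations is the sum of $W$ over the states on the omitted boundary edge. \qed

\section{Depth and patterns}\label{s:depth}

\subsection{Empty rectangles}
Fix a lift of $\si$, with its function~$f$. Then $f$ vanishes on the boundary of the square, and varies by at most one on each flat segment. A lattice rectangle is \emph{empty} if its interior contains no point of~$\si$.

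\begin{lemma}\label{l:rect}
In an empty rectangle, all horizontal segments are flat or all vertical segments are flat.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:obs}, a horizontal segment gives points $p$ weakly below and $q$ weakly above the rectangle, strictly between its vertical sides, with $z(p)<z(q)$. A vertical segment gives $p'$ weakly to the left and $q'$ weakly to the right, strictly between its horizontal sides, with $z(p')<z(q')$. Then $p\ll q'$ and $p'\ll q$. Hence $z(p)\ge z(q')>z(p')\ge z(q)>z(p)$, a contradiction.
\end{proof}

From now on we use only this lemma, the flatness of unit segments, and the two properties of $f$ above. These are invariant under all eight symmetries of the square. So every statement below also holds in its symmetric forms.

\begin{lemma}\label{l:ray}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\ge\lambda$ on a horizontal and on a vertical segment, each joining opposite sides of an empty rectangle, then $f\ge\lambda-1$ on the rectangle.
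\item Suppose $f\ge2$ on a horizontal segment $s$, and $f$ varies on $s$ by at least two. Then some point of $\si$ strictly above $s$ is joined to an interior point of $s$ by a flat vertical segment.
\item If $f(u)\ge4$, each open quadrant at $u$ contains a point of $\si$ with $f\ge f(u)-2$. If $f(u)\ge2k+2$, the northwest and southeast quadrants contain $\delta_k$, and the other two contain~$\iota_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{l:rect}. For (b), take the tallest empty rectangle with base~$s$. Since $s$ is not flat, all its vertical segments are flat. So $f\ge1$ on its top side. This side is therefore not on the boundary, and has a point of $\si$ in its interior. For (c), move left or right from $u$ until $f$ first equals $f(u)-2$, and apply (b) upward or downward. Iterating gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:height}]
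By Lemma~\ref{l:ray}(c), if $P_\si$ has height $h$ then $\dep(\si)\le2h+3$. Apply Theorem~\ref{t:alg}.
\end{proof}

\subsection{Bounded depth}

\begin{lemma}\label{l:const}
If $\dep(\si)\ge2k+11$, then $\si$ contains $\delta_k\ominus132\ominus\delta_k$.
\end{lemma}

\begin{proof}
For a suitable lift, Lemma~\ref{l:ray}(c) gives $r\in\si$ with $\lambda=f(r)\ge2k+9$. Move left from $r$ until $|f-\lambda|$ first equals $4$, and call this segment~$s$. Split it where $|f-\lambda|$ first equals~$2$. Apply Lemma~\ref{l:ray}(b) downward to the left part and upward to the right part. We get $p\in\si$ below $s$ and $q\in\si$ above $s$, with $x(p)<x(q)<x(r)$. On the vertical segments joining them to $s$ we have $f\ge\lambda-5$.

Let $p'$ be the highest point of $\si$ below $s$ with $x(p)\le x(p')<x(q)$. Let $q'$ be the lowest point of $\si$ above $s$ with $x(p')<x(q')\le x(q)$. The rectangles
$$[x(p),x(q)]\times[y(p'),y(r)]\qquad\text{and}\qquad[x(p'),x(q)]\times[y(r),y(q')]$$
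are empty, so $f\ge\lambda-6$ on both by Lemma~\ref{l:ray}(a). They cover the rectangle with corners $p'$ and~$q'$.

Let $r'$ be the leftmost point of $\si$ to the right of $q'$ with $y(p')<y(r')<y(q')$. It exists, since $r$ is a candidate. The rectangle $[x(q'),x(r')]\times[y(p'),y(q')]$ is empty and is crossed by~$s$. So $f\ge\lambda-7$ on it.

The points $p',q',r'$ form a copy of $132$, and $f\ge2k+2$ at the corners of their bounding box. Apply Lemma~\ref{l:ray}(c) at the northwest and southeast corners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(a)}]
By Lemma~\ref{l:shape}, the pattern $\pi$ is contained in a symmetric image of $\delta_k\ominus132\ominus\delta_k$. So every $\si\in\Av(\pi)$ has depth at most $2k+10$. Apply Theorem~\ref{t:alg}.
\end{proof}

\subsection{Logarithmic depth}

\begin{lemma}\label{l:log}
Let $k\ge1$. If $\si\in S_n$ avoids $\delta_k\ominus123$, then $\dep(\si)\le8\log_2n+2k+10$.
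\end{lemma}

\begin{proof}
Let the \emph{shadow} of $u$ be the set of points $w\in\si$ strictly northwest of $u$ with $f(w)\ge2k$. By Lemma~\ref{l:ray}(c), it is nonempty when $f(u)\ge2k+2$, and each of its points is the last entry of a copy of~$\delta_k$.

Let $\lambda=f(u)\ge10$. Moving up from $u$, let $v$ and $v'$ be the first points with $f=\lambda-6$ and $f=\lambda-8$. Moving left from $u$, let $u_1$ and $u_2$ be the first points with $|f-\lambda|=2$ and $|f-\lambda|=4$. Moving left from $v$, let $v_1$ be the first point with $|f-(\lambda-6)|=2$.

We have $f\ge\lambda-2$ on $u_1u$ and $f\le\lambda-4$ on $v_1v$. So no flat segment meets both. Apply Lemma~\ref{l:ray}(b) to the shorter of these two segments, in the direction of the other. It gives $p'\in\si$ strictly between them, with $x(u_1)<x(p')<x(u)$. Applied downward to $u_2u_1$, it gives a point $p\ll p'$ to the right of~$u_2$. Applied rightward to $vv'$, it gives a point $p''\gg p'$ lower than~$v'$.

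A point in the shadows of both $u_2$ and $v'$ would be northwest of $p,p',p''$, giving $\delta_k\ominus123$. So these two shadows are disjoint. Both lie in the shadow of~$u$. Thus some point with $f\ge f(u)-8$ has a shadow at most half as large.

If $f(u)\ge2k+2+8j$, we can repeat this $j$ times and still have a nonempty shadow. Hence $2^j\le n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:quasi}]
The four patterns are the symmetric images of $4123=\delta_1\ominus123$. Apply Lemma~\ref{l:log} and Theorem~\ref{t:alg}.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
The assumption needed in Theorem~\ref{t:main}(b) is weak. It follows from $\FPT\ne\WO$. It also holds if $3$-colorability cannot be decided in time $2^{O(\sqrt\nu)}$. We do not use the Exponential Time Hypothesis; compare the recent subexponential algorithms discussed in~\cite{Tan}.

\subsection{}
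We have classified the polynomial cases, but not the \SP-complete ones. For each $k\ge5$, there are $O(k)$ patterns of length $k$ covered by neither Corollary~\ref{c:most} nor Theorem~\ref{t:main}(a). None of them is polynomial unless $\FPT=\WO$. By Lemma~\ref{l:log}, four of each length are quasi-polynomial. For the rest, such as $51324$, we do not know whether $\br(\pi)$ is \SP-complete. Does avoiding such a pattern force polylogarithmic depth?

\subsection{}
It would be interesting to extend Theorem~\ref{t:main} to finite sets of patterns. New phenomena appear there. For example, $\br(2413)$ and $\br(3142)$ are both \SP-complete, while $\Av(2413,3142)$ gives the series-parallel posets, for which counting is easy.

\end{document}
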